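\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\Bin}{Bin}

\title[A short proof for the height of split trees]
{A short proof of the height and diameter asymptotics for split trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(H_n\) and \(D_n\) be the height and diameter of a split tree
holding \(n\) balls, one per vertex, with possibly infinite branching.
Zhang proved that \(H_n\) and \(D_n/2\) are both
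\(c_\star\log n-\frac{3c_\star}{2\beta_\star}\log\log n+O_{\Pp}(1)\),
with an exponential upper tail, whenever the variational formula for
\(c_\star\) has a minimiser \(\beta_\star\). That proof rests on theorems
about the minimum and the partition function of a branching random walk.
We derive the result directly from one ballot estimate for an ordinary
random walk, which we also prove. Zhang's law of large numbers and
criteria for moments and lower tails are recovered in full.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a short, self-contained proof of the theorems of
Zhang~\cite{Zha26} on the height and diameter of split trees. The central
one, Theorem~\ref{thm:second} below, locates both quantities up to a
tight error. Apart from the material of a first graduate course in
probability, we use only the Berry--Esseen theorem and Harris's
inequality. No theorem on branching random walks is assumed.

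\subsection{Height and diameter of split trees}

Consider a random probability vector \(P=(P_i)_{i\ge1}\) with largest
coordinate \(M\). We assume throughout that
\[
 \Pp(M<1)>0 .
\]
The vertices of \(\U=\bigcup_{h\ge0}\{1,2,\dots\}^h\) carry independent
copies \(P(u)\) of \(P\), which generate a \(\sigma\)-field \(\cE\).
Balls enter at the root in succession. Each descends until it finds an
empty vertex and stays there, passing from an occupied vertex \(u\) to
its \(i\)th child with probability \(P_i(u)\). The first \(n\) balls
occupy a tree with height \(H_n\) and diameter \(D_n\le2H_n\). Put
\[
 L(s)=\E\sum_iP_i^s,\qquad \kappa(s)=\log L(s),\qquad
 c_\star=\inf_{s>1}\frac{s}{-\kappa(s)} .
\]
For \(s>1\) we have \((\E M)^s\le L(s)<1\), so \(0<c_\star<\infty\).
The next three statements are Theorems~1.2--1.4 of~\cite{Zha26}.

\begin{theorem}[First-order height and diameter]\label{thm:first}
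Both \(H_n/\log n\) and \(D_n/(2\log n)\) converge to \(c_\star\) almost
surely and in every \(L^p\), \(1\le p<\infty\). With probability one,
they also converge in every such \(L^p\) under \(\Pp(\,\cdot\mid\cE)\).
\end{theorem}

\begin{theorem}[Second-order height and diameter]\label{thm:second}
Suppose that some \(\beta_\star>1\) achieves the infimum defining
\(c_\star\), and put
\(b_n=c_\star\log n-\frac{3c_\star}{2\beta_\star}\log\log n\).
The sequences \((H_n-b_n)_{n\ge2}\) and \((D_n-2b_n)_{n\ge2}\) are tight,
and for some constant \(C\),
\begin{equation}\label{eq:upper}
 \Pp(D_n\ge2b_n+2x)\le\Pp(H_n\ge b_n+x)
 \le C(1+x)\,\e^{-\beta_\star x/c_\star}
 \qquad(n\ge2,\ x\ge0).
\end{equation}
\end{theorem}

\begin{theorem}[Moments and lower tails]\label{thm:moments}
In the setting of Theorem~\ref{thm:second}, write
\(\Lambda_n=\min\{-\log M,\log n\}\). For each \(p>0\), uniformly in
\(n\ge2\),
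\begin{equation}\label{eq:moments}
 1+\E[(b_n-H_n)_+^p]\asymp1+\E[(b_n-D_n/2)_+^p]\asymp1+\E[\Lambda_n^p].
\end{equation}
Each of \(\sup_n\E|H_n-b_n|^p\) and \(\sup_n\E|D_n-2b_n|^p\) is finite
exactly when \(\E[(-\log M)^p]\) is finite. Each of
\(\Pp(H_n\le b_n-x)\) and \(\Pp(D_n\le2b_n-2x)\) admits a bound
\(C\e^{-\delta x}\) with \(\delta>0\), valid for all \(n\ge2\) and
\(x\ge0\), exactly when \(\E[M^{-\eta}]<\infty\) for some \(\eta>0\).
\end{theorem}

The choice \(P\sim\mathrm{PD}(0,2)\) gives Fulman's Plancherel trees.
For that identification, and for the order of the variances, we refer
to~\cite{Zha26}. Neither is used or reproved here.

\subsection{The method}

The proof of Theorem~\ref{thm:second} in~\cite{Zha26} starts from two
substantial results on the branching random walk formed by the masses of
the vertices. These are Mallein's tightness theorem for the extremal
particle~\cite{Mal16} and Madaule's tail bound for the low-temperature
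partition function~\cite{Mad17}. A fractional-moment argument then shows
that the heaviest vertex of a generation is occupied early enough.

We study neither the heaviest vertex nor the partition function. For the
upper tail, we stop each path when it crosses a barrier and take one
union bound, in which the balls contribute a single extra term. For the
lower bound, we count the paths that stay above a straight line and end
near it. The second moment of this count needs no truncation, because
\(\sum_iP_i=1\). The occupation times of these paths are controlled by a
first moment, because mass can only decrease along a path. All three
computations are applications of Lemma~\ref{lem:ballot}.

\subsection{Related work}

Split trees were introduced by Devroye~\cite{Dev98}, and
Janson~\cite{Jan19} allowed infinite branching. The two formulas in
Lemma~\ref{lem:basic}(iii) are used in~\cite{Zha26}. Our proof of
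Theorem~\ref{thm:moments} also keeps ideas from that paper: conditioning
on the root split, testing the second heaviest child while following the
heaviest, and using the reciprocal moment of a binomial variable.

The barrier technique is classical. Our contribution is a short
arrangement of it that works directly on the occupied tree. Paths that
stay above their chord are the leading paths of McDiarmid~\cite{McD95},
who also used independent subtrees to amplify probabilities. Counting
such paths by rotation, an idea going back to Sparre Andersen, is central
to~\cite{DR95,Ree03,ABR09}. Related arguments for recursive trees appear
in~\cite{ABF13,PS22}. The second moment with a straight barrier follows
Roberts~\cite{Rob13}, and the curved barrier is that of
Mallein~\cite{Mal16}.

Estimates like Lemma~\ref{lem:ballot} are known~\cite{PP95,Mal16}. Our
proof combines Harris's inequality with optional stopping, as
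in~\cite{DSW18}, and cuts the walk into three blocks, as in~\cite{AS10}.
The change of measure goes back to~\cite{KP76}, the construction by lists
of instructions is in the manner of~\cite{DF91}, and the embedded
Galton--Watson process of Section~\ref{sec:first} is the one used
in~\cite{Big76,Dev86}.

\subsection{Organization}

Section~\ref{sec:env} sets up the tree and the change of measure.
Theorem~\ref{thm:first} is proved in Section~\ref{sec:first}.
Section~\ref{sec:second}, which does not depend on
Section~\ref{sec:first}, contains the proofs of
Theorems~\ref{thm:second} and~\ref{thm:moments}. Constants \(C\) vary
between occurrences and depend only on the law of \(P\) and on fixed
parameters such as \(p\).

\section{Split trees in a random environment}\label{sec:env}

\subsection{Occupancy counts and the branching property}

A vertex \(u\) has depth \(|u|\), children \(ui\), and ancestor \(u|_k\)
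at depth \(k\). Its mass is given by \(\mu(\varnothing)=1\) and
\(\mu(ui)=\mu(u)P_i(u)\). Vertices of mass zero are never visited, and we
omit them from all sums. Let \(\cF_h=\sigma(P(u):|u|<h)\).

We build the tree from i.i.d.\ \emph{marks}
\((P(u),I_1(u),I_2(u),\dots)\), \(u\in\U\). Given \(P(u)\), the
instructions \(I_b(u)\) are independent with law \(P(u)\). The first ball
to reach \(u\) stays there, and the \((b+1)\)th is sent to child number
\(I_b(u)\). No instruction is read twice, so this is the model of the
introduction. Let \(K_n(u)\) count the balls among the first \(n\) that
reach \(u\), and let \(\tau(u)\) be the index of the ball that stays
at~\(u\).

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Fix a family of vertices \(w\) whose subtrees are disjoint. The
marks outside these subtrees determine the counts \(K_n(w)\). Given those
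marks, the occupied parts of the subtrees are independent split trees
with \(K_n(w)\) balls.
\item Almost surely, \(K_n(u)/n\to\mu(u)\) for all \(u\). The number
\(Z_d\) of vertices of positive mass at depth \(d\) tends to infinity in
probability.
\item For integers \(j\ge1\) and \(0<s\le j\),
\begin{equation}\label{eq:balls}
 \Pp(K_n(u)\ge j\mid\cE)\le(n\mu(u))^s,
 \qquad
 \E[\tau(u)\mid\cE]=\sum_{k=0}^{|u|}\frac1{\mu(u|_k)} .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We have \(K_n(ui)=\#\{1\le b<K_n(u):I_b(u)=i\}\). This gives (i), and it
gives the first claim of (ii) by the strong law and induction on \(|u|\).
By Cauchy--Schwarz, \(1/Z_d\le\sum_{|u|=d}\mu(u)^2\), whose mean
\(L(2)^d\) tends to zero.

Given \(\cE\) and the earlier insertions, a ball reaches \(u\) with
probability \(\mu(u)\) if all strict ancestors of \(u\) are occupied, and
with probability zero otherwise. A union bound over sets of \(j\) balls
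bounds the probability in~\eqref{eq:balls} by
\(\min\{1,n\mu(u)\}^j\le(n\mu(u))^s\). Moreover,
\(\tau(u|_k)-\tau(u|_{k-1})\) is geometric with mean \(1/\mu(u|_k)\), and
\(\tau(\varnothing)=1\).
\end{proof}

\subsection{A change of measure}\label{sec:tilt}

Fix \(s\ge1\). Let \(\Gamma_k=\xi_1+\dots+\xi_k\), where the
\(\xi_i\ge0\) are independent copies of a variable \(\xi\) with
\[
 \E f(\xi)=\frac1{L(s)}\,\E\sum_iP_i^s\,f(-\log P_i).
\]
Since the split vectors along a path are independent, every measurable
\(F\ge0\) satisfies the many-to-one formula
\begin{equation}\label{eq:tilt}
 \E\sum_{|u|=h}F\bigl((-\log\mu(u|_k))_{k\le h}\bigr)
 =\E\bigl[\e^{s\Gamma_h+h\kappa(s)}F\bigl((\Gamma_k)_{k\le h}\bigr)\bigr].
\end{equation}
In particular, \(\E\sum_{|u|=h}\mu(u)^s=L(s)^h\).

\begin{lemma}\label{lem:tilt}
Let \(\gamma>0\), and suppose that \(s\) minimises
\(\psi(t)=\kappa(t)+\gamma t\) over \([1,\infty)\). Then
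\(0<\E\xi\le\gamma\). If \(s>1\), then \(\E\xi=\gamma\) and all moments
of \(\xi\) are finite.
\end{lemma}

\begin{proof}
The mean is positive because \(\Pp(M<1)>0\). For \(t\ge1-s\),
\begin{equation}\label{eq:laplace}
 \E\,\e^{-t(\xi-\gamma)}=\e^{\psi(s+t)-\psi(s)}\ge1 .
\end{equation}
Hence \(\E[1-\e^{-t\xi}]/t\le\gamma\) for \(t>0\), and Fatou's lemma
gives \(\E\xi\le\gamma\). If \(s>1\), the transform~\eqref{eq:laplace} is
finite near \(t=0\) and minimal there, which gives the last claim.
\end{proof}

\section{First-order height and diameter}\label{sec:first}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
\emph{Step 1. Upper bound.}
Let \(a>c_\star\). Choose \(s>1\) with \(s+a\kappa(s)<0\), and let
\(j=\lceil s\rceil\). If \(H_n\ge h+j\), then \(K_n(u)\ge j\) for some
\(u\) at depth \(\lceil h\rceil\). Thus~\eqref{eq:balls} gives
\(\Pp(H_n\ge h+j)\le n^sL(s)^h\) for all real \(h\ge0\). The variable
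\(R=\sup_{k\ge0}(H_{2^k}-a\log2^k)\ge0\) therefore satisfies
\[
 \Pp(R>x+j)\le L(s)^x\sum_{k\ge0}2^{k(s+a\kappa(s))}=C\,L(s)^x,
 \qquad x\ge0 .
\]
By monotonicity, \(H_n\le a\log(2n)+R\) for all \(n\). It follows that
\(\limsup H_n/\log n\le c_\star\) almost surely, and that
\(\sup_{n\ge2}H_n/\log n\) lies in every \(L^p\).

\smallskip\noindent\emph{Step 2. Lower bound.}
Let \(1/c_\star<\gamma<\gamma'<\gamma''\). On \([1,\infty)\), the function
\(\psi(t)=\kappa(t)+\gamma t\) is continuous and at least
\((\gamma-1/c_\star)t\), so it has a minimiser \(s\). By
Lemma~\ref{lem:tilt}, \(s\E\xi+\kappa(s)\) is positive: it equals
\(\E\xi\) if \(s=1\) and \(\psi(s)\) otherwise. The strong law and
Fatou's lemma give
\[
 \E\,\#\{|u|=d:\mu(u)\ge\e^{-\gamma'd}\}
 =\E[\e^{s\Gamma_d+d\kappa(s)};\,\Gamma_d\le\gamma'd]\longrightarrow\infty .
\]
Fix \(d\) for which this mean exceeds one. Starting from a vertex \(w\)
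of positive mass, keep the descendants \(d\) levels below that retain at
least a fraction \(\e^{-\gamma'd}\) of its mass, and iterate. This
Galton--Watson process has bounded offspring and survives with positive
probability. When it survives, \(w\) lies on a ray \((u_k)_{k\ge0}\) with
\(\limsup k^{-1}\log(1/\mu(u_k))\le\gamma'\). Given \(\cF_r\), the
\(Z_r\) processes started at depth \(r\) are i.i.d. Since
\(Z_r\to\infty\), there are almost surely two distinct rays of this kind.

Fix an environment with two such rays. Along each, \eqref{eq:balls} gives
\(\E[\tau(u_k)\mid\cE]\le(k+1)/\mu(u_k)\). By Markov's inequality and
Borel--Cantelli, \(\tau(u_k)\le\e^{\gamma''k}\) for all large \(k\). The
rays separate at a finite depth, so \(\liminf D_n/\log n\ge2/\gamma''\).

Letting \(\gamma''\downarrow1/c_\star\) and using \(D_n\le2H_n\), we get
both almost sure limits. Step~1 and dominated convergence, under \(\Pp\)
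and under \(\Pp(\,\cdot\mid\cE)\), give the \(L^p\) limits for all
integers \(p\), and hence for all \(p\).
\end{proof}

\section{Second-order height and diameter}\label{sec:second}

From now on the infimum is attained. We abbreviate \(\beta=\beta_\star\),
\(c=c_\star\) and \(\lambda=\beta/c=-\kappa(\beta)\), and set
\[
 \ell(t)=\tfrac32\log(1+t),\qquad
 a_n=c\log n-\ell(\log n)/\lambda\quad(n\ge1).
\]
As \(a_n-b_n\) is bounded for \(n\ge2\), it suffices to prove
Theorems~\ref{thm:second} and~\ref{thm:moments} with \(a_n\) in place of
\(b_n\). The function \(\ell\) is increasing, concave and subadditive, so
\begin{equation}\label{eq:shift}
 cr-\ell(r)/\lambda\le a_n-a_m\le cr,
 \qquad r=\log(n/m),\quad 1\le m\le n .
\end{equation}
Since one of \(k\) and \(h-k\) is at least \(h/2\), we also have
\begin{equation}\label{eq:sum}
 \sum_{k=0}^h\e^{\ell(h)-\ell(k)-\ell(h-k)}
 \le2^{5/2}\sum_{k\ge0}(1+k)^{-3/2}=C .
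\end{equation}

\subsection{The associated random walk}

Take \(s=\beta\) in Section~\ref{sec:tilt}, and define
\[
 V(u)=-\beta\log\mu(u)-\lambda|u|,\qquad
 X_i=\beta\xi_i-\lambda,\qquad S_k=X_1+\dots+X_k .
\]
Formula~\eqref{eq:tilt} becomes
\begin{equation}\label{eq:mto}
 \E\sum_{|u|=h}F\bigl((V(u|_k))_{k\le h}\bigr)
 =\E\bigl[\e^{S_h}F\bigl((S_k)_{k\le h}\bigr)\bigr].
\end{equation}
The number of balls enters through the identity, for \(|u|=h\),
\begin{equation}\label{eq:scale}
 (n\mu(u))^\beta=\e^{\ell(h)-V(u)-y_{n,h}},
 \qquad y_{n,h}=\lambda(h-a_n)+\ell(h)-\ell(\log n).
\end{equation}

For \(\gamma=1/c\) we have \(\psi\ge0=\psi(\beta)\). By
Lemma~\ref{lem:tilt}, \(X_1\) is centered and has moments of all orders.
Its variance \(\sigma^2\) is positive, for otherwise~\eqref{eq:laplace}
would make \(\psi\) constant, whereas \(\psi(1)=1/c>0\).

We use two classical facts. Harris's inequality~\cite{EPW67} says that
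two square-integrable non-decreasing functions of finitely many
independent real variables have non-negative covariance. The
Berry--Esseen theorem~\cite[Section~XVI.5]{Fel71} says that the
distribution function of \(S_k/(\sigma\sqrt k)\) is uniformly within
\(C/\sqrt k\) of the standard normal one. It implies that
\begin{equation}\label{eq:local}
 \sup_{x\in\mathbb R}\Pp(x\le S_k\le x+z)\le\frac{C(1+z)}{\sqrt k},
 \qquad
 \Pp\bigl(0\le S_h-\ell(h)\le z_0\bigr)\ge\frac1{\sqrt h},
\end{equation}
for all \(k\ge1\), \(z\ge0\) and large \(h\), where \(z_0\) is a large
constant. Indeed, the normal approximation of the second probability is
asymptotic to \(z_0/(\sigma\sqrt{2\pi h})\), while the error bound does
not depend on \(z_0\). Lattice walks need no separate treatment.

Call \((g_k)_{0\le k\le h}\) a \emph{barrier} if \(g_0=0\) and
\(0\le g_k-g_i\le\ell(k-i)\) whenever \(i\le k\). Given a barrier and
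\(y\ge0\), put
\[
 Y_k=y+S_k-g_k,\qquad A_k=\{Y_0,\dots,Y_k\ge0\}.
\]
Likewise put \(Y(u)=y+V(u)-g_{|u|}\) for \(|u|\le h\), and call \(u\)
\emph{safe} if \(Y(u|_k)\ge0\) for all \(k\le|u|\). Because
\(X_k\ge-\lambda\),
\begin{equation}\label{eq:drop}
 Y_{k-1}\le Y_k+\lambda',\qquad \lambda'=\lambda+\ell(1).
\end{equation}

\begin{lemma}[Ballot estimate]\label{lem:ballot}
Uniformly over all barriers, \(0\le k\le h\) and \(y,z\ge0\),
\begin{align}
 \Pp(A_k,\ Y_k\le z)&\le C(1+y)(1+z)^2\,\e^{-\ell(k)},\label{eq:ballot}\\
 \E[(1+Y_k)^2\e^{-Y_k};A_k]&\le C(1+y)\,\e^{-\ell(k)}.\label{eq:ballot2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1. Survival above a curve.}
Let \(T=\inf\{i\ge1:S_i<-y-\ell(i)\}\). We claim that
\begin{equation}\label{eq:survival}
 \Pp(T>k)\le C(1+y)/\sqrt k,\qquad k\ge1 .
\end{equation}
The sum \(\Xi=\sum_{i\ge1}(|X_i|+\ell(i)-i^{1/5})_+\) is integrable, since
\(X_1\) has all moments. The walk is above the curve at time
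\((T\wedge k)-1\), so \(S_{T\wedge k}\ge-y-\Xi-(T\wedge k)^{1/5}\). Both
\((S_k)_+\) and \(\mathbf1_{\{T>k\}}\) are non-decreasing in the steps.
Harris's inequality and optional stopping give
\[
 \E[(S_k)_+]\,\Pp(T>k)\le\E[(S_{T\wedge k})_+]=\E[(S_{T\wedge k})_-]
 \le y+C+\E[(T\wedge k)^{1/5}].
\]
By the central limit theorem, \(\E[(S_k)_+]\ge\sqrt k/C\). Bounding the
last term by \(k^{1/5}\) gives \(\Pp(T>k)\le C(1+y)k^{-3/10}\). As
\(3/10>1/5\), this implies \(\E[T^{1/5}]\le C(1+y)\), and the same display
now yields~\eqref{eq:survival}. The argument applies equally to \(-S\).

\smallskip\noindent\emph{Step 2. Three blocks.}
We may assume \(m=\lfloor k/3\rfloor\ge1\). On the event
in~\eqref{eq:ballot},
\[
 S_i\ge-y\quad\text{and}\quad S_{k-i}-S_k\ge-z-\ell(i)
 \qquad(1\le i\le m).
\]
These two conditions involve the first \(m\) and the last \(m\) steps,
respectively. By Step~1 they both hold with probability at most
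\(C(1+y)(1+z)/m\). Given these steps, \(0\le Y_k\le z\) confines the sum
of the other \(k-2m\) steps to an interval of length \(z\).
By~\eqref{eq:local}, this has probability at most \(C(1+z)/\sqrt m\),
proving~\eqref{eq:ballot}. Summing over the integer part of \(Y_k\)
gives~\eqref{eq:ballot2}.
\end{proof}

\subsection{Upper tail}

\begin{proof}[Proof of~\eqref{eq:upper}]
The first inequality is immediate from \(D_n\le2H_n\). For the second, we
may assume that \(x\) exceeds a large constant. Let
\(j=\lceil2\beta\rceil\) and \(h=\lceil a_n+x\rceil-j\). Since
\(a_n\ge(c/2)\log n-C\), we have \(h\ge(c/2)\log n\), and so
\(y_{n,h}\ge\lambda x-C\ge0\). We take
\[
 y=y_{n,h},\qquad g_k=\ell(h)-\ell(h-k).
\]
This is a barrier by subadditivity.

If \(H_n\ge a_n+x\), then \(K_n(u)\ge j\) for some \(u\) at depth \(h\).
Either \(u\) is safe, or its path contains an unsafe vertex with a safe
parent. By~\eqref{eq:balls} and~\eqref{eq:scale},
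\(\Pp(K_n(u)\ge j\mid\cE)\le\e^{-2Y(u)}\). A union bound
and~\eqref{eq:mto}, with \(S_k=Y_k+g_k-y\), therefore give
\[
 \Pp(H_n\ge a_n+x)
 \le\e^{\ell(h)-y}\,\E[\e^{-Y_h};A_h]
 +\sum_{k=1}^h\e^{g_k-y}\,\Pp(A_{k-1},\ Y_k<0).
\]
By~\eqref{eq:ballot2}, the first term is at most \(C(1+y)\e^{-y}\).
By~\eqref{eq:drop}, \(Y_k<0\) forces \(Y_{k-1}\le\lambda'\), so
\eqref{eq:ballot} bounds the \(k\)th probability by
\(C(1+y)\e^{-\ell(k)}\). By~\eqref{eq:sum}, the sum is also at most
\(C(1+y)\e^{-y}\). This expression decreases in \(y\ge0\), and
\(y\ge\lambda x-C\ge0\), so it is at most \(C(1+x)\e^{-\lambda x}\).
\end{proof}

\subsection{Occupation times and tightness}

\begin{proposition}\label{prop:positive}
There are \(B,q>0\) with \(\Pp(H_n\ge a_n-B)\ge q\) for all \(n\ge1\).
\end{proposition}

\begin{proof}
Let \(h\) be large. This time we take
\[
 y=0,\qquad g_k=k\,\ell(h)/h,
\]
which is a barrier by concavity. Let \(\cL\) be the set of safe vertices
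\(u\) at depth \(h\) with \(Y(u)\le z_0\), and let \(N=\#\cL\). Thus
\(0\le V(u)-\ell(h)\le z_0\) for \(u\in\cL\).

\smallskip\noindent\emph{Step 1. First moment.}
Rotate \(X_1,\dots,X_h\) cyclically so as to start just after an index
that minimises \(S_k-kS_h/h\). The rotated walk has the same endpoint and
never goes below the chord \(k\mapsto kS_h/h\). If \(S_h\ge\ell(h)\), it
therefore never goes below \(g\). All \(h\) rotations have the same law,
so a union bound, \eqref{eq:mto} and~\eqref{eq:local} give
\[
 \E N\ge\e^{\ell(h)}\,\Pp(A_h,\ Y_h\le z_0)
 \ge\frac{\e^{\ell(h)}}h\,\Pp\bigl(0\le S_h-\ell(h)\le z_0\bigr)\ge1 .
\]

\smallskip\noindent\emph{Step 2. Second moment.}
Let \(N_w\) count the elements of \(\cL\) in the subtree at \(w\). It
vanishes unless \(w\) is safe. For safe \(w\) at depth \(k\), we apply
\eqref{eq:mto} in that subtree and then~\eqref{eq:ballot} with starting
value \(Y(w)\). This gives
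\[
 \E[N_w\mid\cF_k]\le C\phi(w),\qquad
 \phi(w)=(1+Y(w))\,\e^{-V(w)}\,\e^{\ell(h)-\ell(h-k)} .
\]
In particular, \(\E N\le C\). A child \(vi\) of a safe vertex \(v\)
satisfies \(\e^{-V(vi)}=\e^{\lambda-V(v)}P_i(v)^\beta\) and
\(Y(vi)\le Y(v)+\beta|\log P_i(v)|\). Since \(\beta>1\), we have
\(x^\beta(1+\beta|\log x|)\le Cx\) on \((0,1]\). Hence
\[
 \sum_{i:\,vi\text{ safe}}\phi(vi)\le C\phi(v)\sum_iP_i(v)=C\phi(v).
\]
Now sort the pairs of distinct elements of \(\cL\) by their last common
ancestor \(v\). The counts \(N_{vi}\), \(i\ge1\), are independent given
\(\cF_{|v|+1}\), so~\eqref{eq:mto} yields
\[
 \E[N(N-1)]\le C\,\E\sum_{\substack{|v|<h\\ v\text{ safe}}}\phi(v)^2
 =C\sum_{k<h}\e^{2\ell(h)-2\ell(h-k)-g_k}\,\E[(1+Y_k)^2\e^{-Y_k};A_k].
\]
As \(g_k\ge\ell(h)-\ell(h-k)\), the right-hand side is bounded
by~\eqref{eq:ballot2} and~\eqref{eq:sum}. By Cauchy--Schwarz,
\(\Pp(N\ge1)\ge(\E N)^2/\E[N^2]\ge2q\) for some constant \(q>0\).

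\smallskip\noindent\emph{Step 3. Occupation times.}
Let \(\rho=\E\,\e^{-\xi}<1\). By~\eqref{eq:drop}, \(Y_h\le z_0\) implies
\(Y_k\le z_0+\lambda'(h-k)\), a condition on the first \(k\) steps only.
Using~\eqref{eq:balls} and~\eqref{eq:mto}, then independence, and
finally~\eqref{eq:ballot} with \(\ell(h)-\ell(k)\le\ell(h-k)\), we get
\begin{align*}
 \E\sum_{u\in\cL}\mu(u)\tau(u)
 &=\sum_{k=0}^h\E\bigl[\e^{S_h}\e^{-(\Gamma_h-\Gamma_k)};A_h,\ Y_h\le z_0\bigr]\\
 &\le\e^{\ell(h)+z_0}\sum_{k=0}^h\rho^{h-k}\,
   \Pp\bigl(A_k,\ Y_k\le z_0+\lambda'(h-k)\bigr)\\
 &\le C\sum_{r\ge0}\rho^r(1+r)^{7/2}<\infty .
\end{align*}
If \(H_n<h\), every \(u\in\cL\) has \(\tau(u)>n\), and
so \(\mu(u)\tau(u)\ge\e^{-(z_0+y_{n,h})/\beta}\) by~\eqref{eq:scale}.
Markov's inequality gives
\[
 \Pp(H_n\ge h)\ge\Pp(N\ge1)-\Pp(N\ge1,\ H_n<h)\ge2q-C\e^{y_{n,h}/\beta}.
\]
For \(h=\lceil a_n-B\rceil\) we have \(h\le c\log n+1\), and thus
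\(y_{n,h}\le C-\lambda B\). A large fixed \(B\) proves the claim for all
large \(n\). We then enlarge \(B\) so that \(a_n\le B\) for the remaining
values of \(n\).
\end{proof}

\begin{proof}[Proof of tightness in Theorem~\ref{thm:second}]
Given \(\varepsilon>0\), choose \(m\) with
\(\Pp(\Bin(m,q)\le1)<\varepsilon\). By Lemma~\ref{lem:basic}(ii), there
are \(d\) and \(\delta\in(0,1)\) such that, for all large \(n\), with
probability at least \(1-\varepsilon\) some \(m\) vertices \(w\) at depth
\(d\) have \(K_n(w)\ge\delta n\). Condition on the marks at depths less
than \(d\). By Lemma~\ref{lem:basic}(i), Proposition~\ref{prop:positive}
and~\eqref{eq:shift}, the subtrees at these vertices independently have
probability at least \(q\) of reaching height \(a_n-B-c\log(1/\delta)\).
When two of them do, the path between their deepest vertices shows that
\[
 H_n\ge D_n/2\ge a_n-B-c\log(1/\delta).
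\]
This holds with probability at least \(1-2\varepsilon\) for all large
\(n\). Together with~\eqref{eq:upper}, it proves tightness of both
sequences.
\end{proof}

\subsection{Lower tails and moments}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
\emph{Step 1. The cost of the root split.}
Let \(P\), \(M\) and \(\Lambda_n\) refer to the root. Choose
\(\theta<\lambda\) and \(\varepsilon\in(0,1)\) with
\(1+\varepsilon<c\theta\), which is possible as \(c\lambda=\beta>1\).
By~\eqref{eq:upper} and~\eqref{eq:shift},
\[
 \E\,\e^{\theta(H_m-a_n)}\le C\e^{\theta(a_m-a_n)}\le C(m/n)^{1+\varepsilon},
 \qquad1\le m\le n .
\]
For \(n\ge2\), \(H_n-1\) is the largest height of a root subtree. Put
\(x_i=K_n(i)/n\). Bounding the maximum by a sum and using H\"older's
inequality with \(\sum_ix_i\le1\), we obtain
\[
 \E[\e^{\theta(H_n-a_n)}\mid P]
 \le C\,\E\Bigl[\sum_ix_i^{1+\varepsilon}\Bigm|P\Bigr]
 \le C\,\E\Bigl[\sum_ix_i^2\Bigm|P\Bigr]^\varepsilon
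 \le C(M+1/n)^\varepsilon\le C\e^{-\varepsilon\Lambda_n},
\]
since \(K_n(i)\sim\Bin(n-1,P_i)\) given \(P\). Thus
\(Q_n=(\varepsilon\Lambda_n+\theta(H_n-a_n))_+\) satisfies
\(\E\,\e^{Q_n}\le C\), and
\[
 \varepsilon\Lambda_n\le\theta(a_n-H_n)_++Q_n\le\theta(a_n-D_n/2)_++Q_n .
\]
This bounds the first two terms of~\eqref{eq:moments} from below. It also
shows that a uniform exponential lower tail for \(H_n\) or \(D_n\) forces
\(\sup_n\E\,\e^{\eta\Lambda_n}<\infty\) for some \(\eta>0\), that is,
\(\E[M^{-\eta}]<\infty\).

\smallskip\noindent\emph{Step 2. Trials along the heaviest path.}
Sorting the coordinates of \(P\) does not affect the law of
\((H_n,D_n)\), so assume \(P_1\ge P_2\ge\cdots\). Let
\(v_k=(1,\dots,1)\) have depth \(k\), and let \(\cG_k\) be generated by
the marks outside the subtree at \(v_k\). Put
\[
 n_k=\max\{K_n(v_k),1\},\qquad\zeta_k=\log(n_k/n_{k+1})\in[0,\log n].
\]
Call \(k\) a \emph{success} if the occupied subtree at the second child
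of \(v_k\) has diameter at least \(2(a_{n_k}-B')\), an empty tree having
diameter zero. This event and \(\zeta_k\) are \(\cG_{k+1}\)-measurable.

For a large constant \(B'\), success at \(k\) has probability at least
some constant \(q'\in(0,1)\) given \(\cG_k\). To see this, choose
\(\delta>0\) with \(\Pp(P_2>\delta)>0\). By Lemma~\ref{lem:basic}(ii),
when \(n_k\) is large the second child receives at least \(\delta n_k\)
balls with probability bounded away from zero. Tightness of the diameter
and~\eqref{eq:shift} then give success with conditional probability at
least \(1/2\). For the finitely many other values of \(n_k\), success is
certain once \(B'\ge a_{n_k}\).

The first success \(G\) therefore satisfies \(\{G\ge k\}\in\cG_k\) and
\(\Pp(G\ge k)\le(1-q')^k\). By~\eqref{eq:shift},
\begin{equation}\label{eq:stopped}
 a_n-H_n\le a_n-D_n/2\le B'+a_n-a_{n_G}\le B'+c\sum_{k<G}\zeta_k .
\end{equation}

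\smallskip\noindent\emph{Step 3. The stopped sum.}
The variable \(M_k=P_1(v_k)\) is a copy of \(M\) independent of
\(\cG_k\). Given both, \(K_n(v_{k+1})\sim\Bin(n_k-1,M_k)\). Since
\[
 \E\,\frac1{1+\Bin(m-1,x)}=\int_0^1(1-x+xt)^{m-1}\,dt\le\frac1{mx},
\]
we have
\begin{equation}\label{eq:zeta}
 \E[\e^{\zeta_k}\mid\cG_k,M_k]\le2\min\{1/M_k,n\}.
\end{equation}
So \(\zeta_k\) exceeds \(\min\{-\log M_k,\log n\}+x\) with conditional
probability at most \(2\e^{-x}\), and
\[
 \E[\zeta_k^p;\,G\ge k]\le C(1-q')^k\bigl(1+\E[\Lambda_n^p]\bigr).
\]
We sum over \(k\) in~\eqref{eq:stopped}, using Minkowski's inequality if
\(p\ge1\) and subadditivity of \(t^p\) if \(p<1\). This
completes~\eqref{eq:moments}. The criterion for bounded absolute moments
follows from~\eqref{eq:upper} and monotone convergence.

Finally, suppose that \(C_1=2\E[M^{-\eta}]<\infty\), where we may take
\(\eta\le1\). By~\eqref{eq:zeta} and Jensen's inequality,
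\(\E[\e^{\eta\zeta_k}\mid\cG_k]\le C_1\). Hence, for every integer
\(j\ge0\),
\[
 \Pp\Bigl(\sum_{k<G}\zeta_k\ge x\Bigr)
 \le\Pp(G\ge j)+\Pp\Bigl(\sum_{k<j}\zeta_k\ge x\Bigr)
 \le(1-q')^j+C_1^j\,\e^{-\eta x}.
\]
With \(j=\lfloor\eta x/(2\log C_1)\rfloor\), both terms decay
exponentially in \(x\), and~\eqref{eq:stopped} gives the two lower-tail
bounds.
\end{proof}

\end{document}
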